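\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Work Cumulants in Slow Isothermal Processes:\\ All-Order Expansion and the Sharp Range of the Scaling Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cumulants $\kappa_n$ of the work done on a Langevin system driven over a long time $T$. We prove an expansion of $\kappa_n$ to all orders in stationary correlation functions. It holds for every H\"older continuous protocol and requires neither a spectral gap nor detailed balance. It shows that the law $\kappa_n\propto T^{1-n}$, previously derived for smooth protocols, holds as soon as the driving velocity is in $L^n$, and that this exponent cannot be lowered. For the variance the condition is also necessary. Rougher protocols produce anomalous exponents, bounded by the structure functions of the protocol. For smooth protocols we obtain the complete asymptotic series in $1/T$. Under detailed balance, the first correction to $\kappa_n$ is $\beta/2$ times the leading term of $\kappa_{n+1}$, plus two explicit endpoint terms.
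\end{abstract}

\maketitle

\section{Introduction}

When a small system in a heat bath is driven over a long time $T$, the fluctuations of the work are governed by equilibrium correlations. The excess work and the variance both decay as $1/T$ \cite{Salamon,Speck,Hoppenau}, with coefficients given by the thermodynamic metric \cite{Crooks07,Sivak}. Slow-driving expansions of the state were developed in Refs.~\cite{Mandal,Cavina}, and Blaber and Sivak \cite{Blaber} found the third-order tensor that corrects the low moments of work. Gu \cite{Gu} applied the adiabatic approximation to finite Markov chains and obtained dynamical, geometric and boundary contributions to the generating function. He related the geometric part of the mean to the dynamical part of the variance, and asked whether higher cumulants obey similar relations. Rigorous bias and variance bounds for overdamped diffusions were derived from Poincar\'e inequalities in Ref.~\cite{Andrieu}.

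For cumulants of arbitrary order, the closest result is that of Xu, Qiao and Quan \cite{XQQ}. Addressing a conjecture of Shitara and Ueda \cite{Shitara}, they derived
\begin{equation}
\kappa_n=T^{1-n}\Big[\int_0^1 ds\,\K_n(\lambda)[\dot\lambda]+O(1/T)\Big]
\label{law}
\end{equation}
for gapped systems and $C^{2,1}$ protocols $\lambda(s)$, where $\K_n$ is an integrated equilibrium $n$-point function. Their argument estimates the Martin-Siggia-Rose-De Dominicis-Janssen (MSRDJ) perturbation series term by term and then resums it. It does not bound the remainder of that series, it gives only the leading coefficient, and it leaves open how much smoothness is needed. Later work treats driving to a critical point at bounded velocity \cite{QXQ1,QXQ2}. The shape of a ramp is known to affect exponents in isolated quantum systems \cite{Eckstein,QXQ2}, and noise in the protocol is known to increase the mean dissipation \cite{Large}. We know of no result that determines which protocols obey the scaling law.

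Here we prove an expansion of every cumulant to all orders, with a controlled remainder, for arbitrary H\"older protocols. We keep the idea of Ref.~\cite{XQQ} that clustering localizes the time integrals, but we expand around the instantaneous stationary state, so that no infinite resummation is needed. Relaxation faster than every power replaces the gap. Detailed balance is not needed, as Ref.~\cite{XQQ} anticipated. For smooth protocols the expansion gives every correction to Eq.~\eqref{law}, including a relation of the kind Gu asked for at each $n$. For nonsmooth protocols it identifies $\dot\lambda\in L^n$ as the threshold of the scaling law and gives anomalous exponents beyond it.

\section{Theoretical setup}
\label{setup}

Let $\varphi\in\mathbb R^d$ obey
\begin{equation}
m\,\partial_t^2\varphi+\partial_t\varphi=F_{\lambda_t}(\varphi)+\sqrt{2/\beta}\;\partial_tB,
\qquad F_\lambda=f-\nabla U_\lambda,\qquad U_\lambda=V_0+\lambda^\mu V_\mu .
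\label{langevin}
\end{equation}
Here $B$ is a Brownian motion, $f$ is a possibly nonconservative force, and the friction is scaled to one. The state is $X=\varphi$ if $m=0$ and $X=(\varphi,\partial_t\varphi)$ if $m=1$. The functions $f,V_0,V_\mu$ are smooth, and they and their derivatives grow at most polynomially.

The protocol $\lambda(s)$, $0\le s\le1$, is nonconstant, takes values in a compact set $\Lambda$, and is H\"older continuous with some exponent $H\in(0,1]$. We extend it by constants to all real $s$ and put $\lambda_t=\lambda(t/T)$. A dot means $d/ds$. The system is stationary for $t\le0$. The work is
\begin{equation}
W=\int_0^TV_\mu(\varphi_t)\,d\lambda_t^\mu:=\big[\lambda_t^\mu V_\mu(\varphi_t)\big]_0^T-\int_0^T\lambda_t^\mu\,dV_\mu(\varphi_t).
\end{equation}
The last term is a stochastic integral with a deterministic integrand. For absolutely continuous protocols this is the usual definition.

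We call the dynamics with $\lambda_t\equiv z\in\Lambda$ \emph{frozen} at $z$, and denote its transition kernel by $P^z_t$. We make two assumptions, with constants uniform in $z$ and $T$.
\begin{itemize}
\item[(M)] \emph{Confinement.} For each $p$ there are $C,a$ such that $\mathbb E[|X_t|^p\mid X_u=x]\le C(1+|x|)^a$ for all $u\le t$. This holds for the frozen dynamics, and for the driven dynamics when $T$ is large.
\item[(R)] \emph{Relaxation.} The frozen dynamics has a stationary law $\pi_z$, and for each $r$ there are $C,a$ such that $\|P_t^z(x,\cdot)-\pi_z\|_{\rm TV}\le C(1+|x|)^a(1+t)^{-r}$.
\end{itemize}
Together they bound all moments of $\pi_z$ and of $X_t$. Appendix~\ref{appA} proves both in the following settings.
\begin{itemize}
\item[(i)] $m=0$, and $\varphi\cdot F_z(\varphi)\to-\infty$ as $|\varphi|\to\infty$, uniformly in $z$.
\item[(ii)] $m=1$, $f$ is bounded, and for some function $E(\varphi)\ge1+|\varphi|^2$ and constants $c,C>0$,
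\[
cE-C\le U_z\le CE,\qquad \varphi\cdot\nabla U_z\ge cE-C,\qquad |V_\mu|\le CE .
\]
In addition, either $\lambda$ has bounded variation or $|\nabla V_\mu|^2\le CE$.
\end{itemize}
Setting (i) includes the traps $U\propto(1+|\varphi|^2)^{b/2}$ with $0<b<1$. These are gapless, because a gap forces exponential tails \cite{Bobkov}.

We write $\langle Y_1;\dots;Y_k\rangle$ for a joint cumulant in the driven process, and $\langle Y_1;\dots;Y_k\rangle_z$ for one in the stationary process frozen at $z$. The symbol $Y^{[j]}$ stands for $j$ entries equal to $Y$, so that $\kappa_n=\langle W^{[n]}\rangle$. For a vector $e$ in parameter space, and with $\tau_1=0$ in the integrals, define
\begin{align}
G_n(\tau;z)[e]&=\langle e^\mu V_\mu(\varphi_{\tau_1});\dots;e^\mu V_\mu(\varphi_{\tau_n})\rangle_z,\\
\K_n(z)[e]&=\int d\tau_2\cdots d\tau_n\,G_n(\tau;z)[e],\qquad
\mathcal B_n(z)[e]=\int d\tau_2\cdots d\tau_n\,\diam(\tau)\,G_n(\tau;z)[e],
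\end{align}
where $\diam(\tau)=\max_i\tau_i-\min_i\tau_i$. The $\K_n$ are the tensors of Ref.~\cite{XQQ}.

The roughness of the protocol is measured by its structure functions,
\begin{equation}
D_p(h)=\sup_{0\le h'\le h}\int_{\mathbb R}ds\,|\lambda(s+h')-\lambda(s)|^p,\qquad
\Omega_p=T\,D_p(1/T).
\end{equation}
Since $D_p^{1/p}$ is subadditive and $\lambda$ is H\"older,
\begin{equation}
\Omega_p\ge cT^{1-p},\qquad \Omega_{p+1}\le CT^{-H}\Omega_p .
\label{omega}
\end{equation}
We write $\dot\lambda\in L^p$ if $\lambda$ is absolutely continuous with derivative in $L^p$. For $p>1$ this is equivalent to $D_p(h)=O(h^p)$ \cite{Brezis}. If it fails, weak compactness gives $h^{-1}\|\lambda(\cdot+h)-\lambda\|_{L^p}\to\infty$ as $h\to0$.

Below, $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$, and $O(T^{-\infty})$ means smaller than every power of $1/T$. Constants never depend on $T$, but may depend on the order of the cumulant and of the expansion.

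\section{Analysis of the work cumulants}

\subsection{Case 1: arbitrary H\"older protocol}

We first cut the work and the action into local vertices. Fix a smooth $\chi\ge0$ with support in $(0,1)$ and unit integral. For a deterministic function $y(t)$ and a frozen value $z$, let
\begin{align}
w_u[y]&=-\int y^\mu(t)\,d\big[\chi(t-u)V_\mu(\varphi_t)\big],\\
\sigma_u[y]&=\int\chi(t-u)\big[\xi_t\cdot dB_t^z-\tfrac12|\xi_t|^2dt\big],\qquad
\xi_t=-\sqrt{\beta/2}\;y^\mu(t)\nabla V_\mu(\varphi_t).
\end{align}
Here $B^z$ is the noise reconstructed from the path through the equation frozen at $z$. The vertex $w_u[y]$ vanishes for constant $y$. With $w_u=w_u[\lambda_\cdot]$ we have $W=\int du\,w_u$, and $w_u=0$ unless $-1\le u\le T$.

The action relative to the dynamics frozen at $z=\lambda_t$ is $S_t=\int du\,\sigma_u[\lambda_\cdot-\lambda_t]$. It plays the role of the MSRDJ driving vertex. When $W$ or $S_t$ appears in a cumulant, the $u$ integral is taken outside.

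\medskip\noindent\textbf{Result 1.} \emph{Assume (M) and (R), and for $n\ge1$ define}
\begin{equation}
\kappa_n^{(j)}=\frac1{j!}\int dt\,\big\langle w_t;W^{[n-1]};S_t^{[j]}\big\rangle_{\lambda_t}.
\label{terms}
\end{equation}
\emph{Whenever $n+j\ge2$ and $n+N\ge2$,}
\begin{equation}
\kappa_n^{(j)}=O(\Omega_{n+j}),\qquad
\kappa_n=\sum_{j=0}^{N-1}\kappa_n^{(j)}+O(\Omega_{n+N}).
\label{master}
\end{equation}
\emph{In particular, $|\kappa_n|\le C\,T\,D_n(1/T)$ for every $n\ge2$ and large $T$.}
\medskip

The derivation uses three tools.

\emph{Size of the vertices.} By It\^o's formula, the Burkholder-Davis-Gundy inequality and (M),
\begin{equation}
\|w_u[y]\|_p\le C_p\|y\|_{L^2[u,u+1]} .
\label{vertex}
\end{equation}
The linear part of $\sigma_u[y]$ obeys the same bound, and its quadratic part obeys it with the norm squared. These bounds hold for the frozen and driven dynamics, started from any law with bounded moments. Taking $y=\lambda_\cdot-\lambda_t$, both vertices at $u=t+\tau$ are bounded by $C_p\,\delta(t,\tau)$, where
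\begin{equation}
\delta(t,\tau)^2=\int_0^1du\,|\lambda_{t+\tau+u}-\lambda_t|^2,\qquad
\int dt\,\delta(t,\tau)^p\le(2+|\tau|)^p\,\Omega_p\quad(p\ge2).
\label{delta}
\end{equation}
The inequality follows from Jensen's inequality after splitting the increment into steps of length at most one.

\emph{Clustering.} Let $Y_i$ depend only on the path during $[\tau_i,\tau_i+1]$. Appendix~\ref{appB} shows that
\begin{equation}
|\langle Y_1;\dots;Y_k\rangle_z|\le\Theta_k(\diam\tau)\prod_i\|Y_i\|_{2k},
\label{cluster}
\end{equation}
where $\Theta_k$ decays faster than every power. It also shows that, for any $\eta>0$, the driven process forgets its initial law within time $T^\eta$, up to $O(T^{-\infty})$ in total variation. Driven cumulants with $\diam\tau\ge T^\eta$ are then $O(T^{-\infty})\prod_i\|Y_i\|_{2k}$.

\emph{Change of measure.} Let $P,Q$ be probability laws with $dP=e^S\,dQ$. Suppose that under both laws $\|Y_i\|_p\le C_p$ and $\|S\|_p\le C_p\epsilon$ for all $p$, with $\epsilon\le1$. Then
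\begin{equation}
\langle Y_1;\dots;Y_k\rangle_P=\sum_{j<M}\frac1{j!}\langle Y_1;\dots;Y_k;S^{[j]}\rangle_Q+O(\epsilon^M).
\label{taylor}
\end{equation}
To prove this, set $dP_\theta=e^{\theta S}dQ/Z_\theta$ for $0\le\theta\le1$. Since $e^{\theta S}\le1+e^S$ and $Z_\theta\ge e^{-|\mathbb E_QS|}$, we have $P_\theta\le C(P+Q)$. Cumulants under $P_\theta$ are therefore smooth in $\theta$, and each derivative inserts one entry $S$. By H\"older's inequality the $M$th derivative is $O(\epsilon^M)$. Taylor's theorem gives Eq.~\eqref{taylor}.

We now prove Result 1. The integrand of Eq.~\eqref{terms} contains $n+j$ vertices, at times $t+\tau_i$ with $\tau_1=0$. By Eq.~\eqref{cluster}, H\"older's inequality in $t$ and Eq.~\eqref{delta},
\[
|\kappa_n^{(j)}|\le C\,\Omega_{n+j}\int d\tau_2\cdots d\tau_{n+j}\,\Theta_{n+j}(\diam\tau)\prod_i(2+|\tau_i|)=O(\Omega_{n+j}).
\]

Next write $\kappa_n=\int_{-1}^Tdt\,\langle w_t;W^{[n-1]}\rangle$, fix $t$, and let $\ell=T^{H/4}$. By clustering of the driven process, we may replace $W$ by $W_t=\int_{t-\ell}^{t+\ell}du\,w_u$ at a cost $O(T^{-\infty})$.

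On $I=[t-2\ell,t+2\ell]$, let $P$ be the law of the driven process started from $\pi_{\lambda_t}$, and let $Q$ be the stationary law frozen at $\lambda_t$. From time $t-\ell$ on, $P$ and the true law differ by $O(T^{-\infty})$ in total variation. By the Cauchy-Schwarz inequality, the joint moments of $w_t$ and $W_t$ differ by $O(T^{-\infty})$ as well.

Neither dynamics explodes, so Girsanov's theorem \cite{Liptser} gives $dP=e^SdQ$. Here $S=\int_I(\xi\cdot dB^z-\frac12|\xi|^2dt')$, with $z=\lambda_t$ and $y=\lambda_\cdot-\lambda_t$. Under both laws,
\[
\|w_t\|_p+\|W_t\|_p+\|S\|_p\le C_p\,\ell\,(\ell/T)^H\le C_pT^{-H/2}.
\]
We apply Eq.~\eqref{taylor} and then remove the cutoffs from the stationary cumulants, which costs $O(T^{-\infty})$ by Eq.~\eqref{cluster}. Uniformly in $t$,
\begin{equation}
\langle w_t;W^{[n-1]}\rangle=\sum_{j<M}\frac1{j!}\langle w_t;W^{[n-1]};S_t^{[j]}\rangle_{\lambda_t}+O(T^{-MH/2}).
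\label{local}
\end{equation}
Integrate over $t$ and choose $M\ge2(n+N)/H$. By Eq.~\eqref{omega}, the remainder and the terms with $N\le j<M$ are all $O(\Omega_{n+N})$. This proves Result 1.

Two by-products will be needed. First, Eq.~\eqref{local} remains true if $w_t$ is replaced by $V_\mu(\varphi_t)$, or by its integral over a window of fixed length.

Second, frozen cumulants have Taylor expansions in the frozen value. Let each $Y_i$ be $V_\mu(\varphi_{\tau_i})$, or a part of a vertex at $\tau_i$ with bounded $y$. Let $S=\int du\,\sigma_u[z'-z]$ and $\epsilon=|z'-z|$. For all $N$ and $r$,
\begin{equation}
\langle Y_1;\dots;Y_k\rangle_{z'}=\sum_{j<N}\frac1{j!}\langle Y_1;\dots;Y_k;S^{[j]}\rangle_z+O\big(\epsilon^N(1+\diam\tau)^{-r}\big).
\label{smooth}
\end{equation}
Indeed, put $\ell=\epsilon^{-1/2}$. If $\diam\tau>\ell$, every term is within the stated error by Eq.~\eqref{cluster}. Otherwise repeat the argument above on a window of length $O(\ell)$, using (R) for the loss of memory. The action on that window is $O(\epsilon^{1/2})$, so it suffices to take $M\ge2N+r$ in Eq.~\eqref{taylor} and to bound the terms with $j\ge N$ by Eq.~\eqref{cluster}. In particular, $\K_n(z)$ is Lipschitz in $z$.

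\subsection{Case 2: smooth protocol}

\noindent\textbf{Result 2.} \emph{Assume (M), (R) and $\lambda\in C^\infty[0,1]$. For all $n,N\ge1$,}
\begin{equation}
\kappa_n=\sum_{k=0}^{N-1}c_{n,k}\,T^{1-n-k}+O(T^{1-n-N}),\qquad c_{n,0}=\int_0^1ds\,\K_n(\lambda)[\dot\lambda].
\label{series}
\end{equation}
\emph{Each $c_{n,k}$ is an integral along the protocol plus two endpoint terms, all given by stationary correlation functions. Suppose further that $f=0$, that the $\pi_z$ are Gibbs states, and that (M) also holds for the reversed protocol. Then}
\begin{equation}
c_{n,1}=\frac\beta2\int_0^1ds\,\K_{n+1}(\lambda)[\dot\lambda]-\frac12\sum_{s=0,1}\mathcal B_n(\lambda(s))[\dot\lambda(s)].
\label{first}
\end{equation}
\medskip

To derive this, put $s=t/T$ and use the power $T^{-1}\dot\lambda^\mu(s)V_\mu(\varphi_t)$, $0\le t\le T$, as the first entry in Eq.~\eqref{local}. The term of order $j$ is then $O(T^{-n-j})$. In the other vertices insert
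\[
\lambda_{t+\tau}-\lambda_t=\sum_{i=1}^N\frac{\lambda^{(i)}(s)}{i!}\Big(\frac{\hat\tau}T\Big)^i+O\big(|\tau/T|^{N+1}\big),
\]
where $\hat\tau$ is $\tau$ clipped to $[-t,T-t]$. Equations~\eqref{vertex} and \eqref{cluster} control the remainder. Collecting powers of $T$ gives
\begin{equation}
\kappa_n=\sum_{k<N}T^{-n-k}\int_0^Tdt\,A_k(t/T;t,T-t)+O(T^{1-n-N}).
\label{Ak}
\end{equation}
Here $A_k(s;a,b)$ is a finite sum of cumulants frozen at $\lambda(s)$, whose vertices carry powers of $\tau$ clipped to $[-a,b]$. Each cumulant is multiplied by derivatives of $\lambda$ at $s$ whose orders add up to $n+k$.

Define
\[
A_k(s)=A_k(s;\infty,\infty),\quad A_k^-(s;a)=A_k(s;a,\infty)-A_k(s),\quad A_k^+(s;b)=A_k(s;\infty,b)-A_k(s).
\]
Clipping at $-a$ matters only if some vertex lies at distance at least $a-1$ from the first entry. Hence $A_k^\pm$ decay faster than every power of their second argument. Since $\max(t,T-t)\ge T/2$, the integrand in Eq.~\eqref{Ak} equals
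\[
A_k(s)+A_k^-(s;t)+A_k^+(s;T-t)+O(T^{-\infty}).
\]
The first term integrates to $T\int_0^1A_k\,ds$.

The vertices depend polynomially on the frozen value. By Eq.~\eqref{smooth}, $A_k^-(s;a)$ therefore has a Taylor expansion of every order at $s=0$, whose coefficients and remainder decay faster than every power of $a$. Setting $s=a/T$ and integrating over $a$ gives an asymptotic series in $1/T$. The same holds for $A_k^+$ at $s=1$. Since $A_0(s)=\K_n(\lambda)[\dot\lambda]$, this proves Eq.~\eqref{series}. For $N=1$ the argument needs only a Lipschitz $\dot\lambda$, so it proves Eq.~\eqref{law} for $C^{1,1}$ protocols.

For the first correction, note that $A_0(s;a,b)$ is the integral of $G_n[\dot\lambda]$ over $\tau_2,\dots,\tau_n\in[-a,b]$, with $\tau_1=0$. Integrating $A_0^\pm$ over the second argument gives
\begin{equation}
c_{n,1}=\int_0^1ds\,A_1(s)+\int d\tau\,(\min_i\tau_i)\,G_n[\dot\lambda]\Big|_{s=0}-\int d\tau\,(\max_i\tau_i)\,G_n[\dot\lambda]\Big|_{s=1}.
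\label{general}
\end{equation}
Under detailed balance $G_n$ is invariant under $\tau\to-\tau$, so each endpoint term equals $-\mathcal B_n/2$.

The bulk term is fixed by the Crooks relation \cite{Crooks99}. It states that the law of $W$, reweighted by $e^{-\beta(W-\Delta\mathcal F)}$, is the law of $-W$ for the reversed protocol $\lambda(1-s)$. Here $\Delta\mathcal F=c_{1,0}$ is the free energy difference. By Eq.~\eqref{series}, $\|W-\Delta\mathcal F\|_p=O(T^{-1/2})$ under both laws. We may thus apply Eq.~\eqref{taylor} with $S=-\beta(W-\Delta\mathcal F)$ and $M=2n+2$. Marking reversed quantities by a tilde,
\[
(-1)^n\tilde\kappa_n=\kappa_n-\beta\kappa_{n+1}+O(T^{-n-1}),\qquad\text{so}\qquad(-1)^n\tilde c_{n,1}=c_{n,1}-\beta c_{n+1,0}.
\]
Reversal multiplies the bulk term of Eq.~\eqref{general} by $(-1)^{n+1}$, because it contains $n+1$ derivatives. (For low moments this parity was used in Ref.~\cite{Blaber}.) It multiplies the sum of the endpoint terms by $(-1)^n$. Hence $2\int_0^1A_1\,ds=\beta c_{n+1,0}$, which proves Eq.~\eqref{first}.

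For $n=1$ we have $\mathcal B_1=0$, and Eq.~\eqref{first} is the familiar relation between excess work and variance. For every higher $n$, the first correction requires no new tensor in the bulk.

\subsection{Case 3: protocol with unbounded velocity}

We call $\K_n$ \emph{definite} if, with one fixed sign, $\pm\K_n(z)[e]\ge c|e|^n$ for some $c>0$, all $z\in\Lambda$ and all $e$. For $n=2$ this says that the thermodynamic metric is nondegenerate.

\medskip\noindent\textbf{Result 3.} \emph{Assume (M) and (R), and let $n\ge2$.}
\begin{itemize}
\item[(a)] \emph{If $\dot\lambda\in L^n$, then $T^{n-1}\kappa_n\to\int_0^1ds\,\K_n(\lambda)[\dot\lambda]$.}
\item[(b)] \emph{If $\K_2$ is definite and $0<\zeta\le2$, then $\kappa_2=O(T^{1-\zeta})$ if and only if $D_2(h)=O(h^\zeta)$. In particular, $\kappa_2=O(1/T)$ if and only if $\dot\lambda\in L^2$.}
\item[(c)] \emph{If $n$ is even and $\K_n$ is definite, there is $\zeta_*<n$, depending only on $n$ and the frozen dynamics, with the following property. Among protocols with $D_n(h)=O(h^{\zeta_*})$, one has $\kappa_n=O(T^{1-n})$ if and only if $\dot\lambda\in L^n$.}
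\end{itemize}

The side condition in (c) holds if $\dot\lambda\in L^p$ for some $p$ close enough to $n$. Parts (b) and (c) are thermodynamic counterparts of the characterization of Sobolev spaces by nonlocal functionals \cite{BBM}. In the proofs, $\Delta_\tau(t)=\lambda_{t+\tau}-\lambda_t$, and $L^p$ norms are taken in $t$ unless indicated otherwise.

\emph{Derivation of (a).} Let $g(t)$ be any vector function in $L^n$. In the integrand of $\kappa_n^{(0)}$ at time $t$, replace the protocol in every vertex by a straight line of slope $g(t)$. The integrand becomes exactly $\K_n(\lambda_t)[g(t)]$. Make the replacement one vertex at a time and estimate as in Case 1. With $\rho(\tau)=\|\Delta_\tau-\tau g\|_{L^n}$, this gives
\begin{equation}
\Big|\kappa_n^{(0)}-\int dt\,\K_n(\lambda_t)[g(t)]\Big|\le C\big(\Omega_n^{1/n}+\|g\|_{L^n}\big)^{n-1}\Big[\int\frac{\rho(\tau)^n\,d\tau}{(1+|\tau|)^{n+2}}\Big]^{1/n}.
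\label{linear}
\end{equation}
The constant does not depend on the protocol. Also $\rho(\tau)\le(1+|\tau|)(\Omega_n^{1/n}+\|g\|_{L^n})$, so dominated convergence applies to the last integral.

Take $g(t)=\dot\lambda(t/T)/T$. Then $\Omega_n\le\|g\|_{L^n}^n=O(T^{1-n})$. Continuity of translations in $L^n$ gives $\rho(\tau)^n=o(T^{1-n})$ for each $\tau$. Finally, $\kappa_n-\kappa_n^{(0)}=O(T^{-H}\Omega_n)$ by Result 1. This proves (a).

\emph{Derivation of (b).} One direction is Result 1. For the other, let $v_\mu(t)=\langle V_\mu(\varphi_t);W\rangle$ on $J=[-T,2T]$. We first show that if $\K_2$ is definite, $p\ge2$ and $0<\zeta\le p$, then
\begin{equation}
\int_Jdt\,|v|^p=O(T^{1-\zeta})\quad\Longrightarrow\quad D_p(h)=O(h^\zeta).
\label{tauber}
\end{equation}

Fix $R>0$ and let $-R\le t\le T$. Use Eq.~\eqref{local} with $n=2$ and first entry $\int_t^{t+R}V_\mu(\varphi_u)\,du$. Each action vertex contributes at most $C(1+|\tau|)T^{-H}$, so
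\[
\int_t^{t+R}du\,v_\mu(u)=\int_t^{t+R}du\int_{\mathbb R}du'\,\langle V_\mu(\varphi_u);w_{u'}\rangle_{\lambda_t}+r_\mu(t),\qquad\|r\|_{L^p}\le C_RT^{-H}\Omega_p^{1/p}.
\]
Now exchange the two ranges of integration. With $\lambda^\chi_t=\int du\,\chi(u)\lambda_{t+u}$, stationarity gives
\[
\int_{\mathbb R}du\int_t^{t+R}du'\,\langle V_\mu(\varphi_u);w_{u'}\rangle_{\lambda_t}=\K_{2,\mu\nu}(\lambda_t)\,(\lambda^\chi_{t+R}-\lambda^\chi_t)^\nu .
\]
This is immediate for a smooth function in the vertex, and extends to $\lambda$ by Eq.~\eqref{vertex}.

The two double integrals differ only through pairs $u,u'$ separated by $t$ or by $t+R$. Their difference is therefore at most
\[
C\int du'\,\delta(u',0)\big[\bar\Theta(|u'-t|)+\bar\Theta(|u'-t-R|)\big],\qquad\bar\Theta(x)=\int_x^\infty\Theta_2 .
\]
By Young's inequality its $L^p$ norm is at most $C\Omega_p^{1/p}$, with $C$ independent of $R$. Also $\|\lambda^\chi_\cdot-\lambda_\cdot\|_{L^p}\le\Omega_p^{1/p}$. Inverting $\K_2$, we obtain
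\[
\|\Delta_R\|_{L^p}\le CR\,\|v\|_{L^p(J)}+(C_0+C_RT^{-H})\,\Omega_p^{1/p},
\]
where $C_0\ge1$ is independent of $R$. The same bound holds uniformly for lags smaller than $R$.

Put $h=1/T$ and $\omega=D_p^{1/p}$. Under the hypothesis of Eq.~\eqref{tauber}, for all small $h$,
\[
\omega(Rh)\le C_R\,h^{\zeta/p}+2C_0\,\omega(h).
\]
Choose $R$ with $R^{\min(H,\zeta/p)}\ge4C_0$ and iterate toward small scales:
\[
\omega(h)\le C_R\sum_{i=0}^{k-1}(2C_0)^i(h/R^{i+1})^{\zeta/p}+(2C_0)^k\omega(h/R^k).
\]
The last term vanishes as $k\to\infty$, because $\omega(h)\le Ch^H$. The sum is $O(h^{\zeta/p})$. This proves Eq.~\eqref{tauber}.

It remains to bound $v$ by the variance. For $|t-t'|\le\ell=T^{H/4}$, the comparison in Case 1 with $M=1$ shows that $\langle V_\mu(\varphi_t);V_\nu(\varphi_{t'})\rangle$ is within $O(T^{-H/2})$ of its frozen value. At larger separations it is $O(T^{-\infty})$. Its absolute value thus has a bounded integral over $t'\in J$. Hence $Y=\sum_\mu\int_Jv_\mu(t)V_\mu(\varphi_t)\,dt$ has variance at most $C\|v\|_{L^2}^2$, and
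\[
\|v\|_{L^2}^2=\langle Y;W\rangle\le C\|v\|_{L^2}\sqrt{\kappa_2}.
\]
Equation~\eqref{tauber} with $p=2$ now proves (b).

\emph{Derivation of (c).} By (a), we need only treat $\dot\lambda\notin L^n$. Let $\omega_0(h)=\|\lambda(\cdot+h)-\lambda\|_{L^n(ds)}$, so that $\omega_0(h)/h\to\infty$. Take $R$ large, put $\gamma=1-1/R$, and choose $\zeta_*\in(n\gamma,n)$.

Since $\omega_0(h)h^{-\gamma}\to0$, maximizing this ratio over short intervals $(0,\epsilon]$ gives arbitrarily small $h_0$ such that
\[
\omega_0(h)\le\omega_0(h_0)(h/h_0)^\gamma\qquad(0<h\le h_0).
\]
Set $T=R/h_0$ and $\nu=\|\Delta_R\|_{L^n}/R$. For $0<\tau\le R$,
\[
\nu\tau\,[1-(\tau/R)^\gamma]\le\|\Delta_\tau\|_{L^n}\le\nu\tau\,(R/\tau)^{1/R}.
\]
The upper bound restates the choice of $h_0$, and implies $\Omega_n^{1/n}\le2\nu$. The lower bound follows by dividing the lag $R$ into steps $\tau$ and one shorter step. Thus $\|\Delta_\tau\|_{L^n}=[1+o(1)]\nu\tau$ for each fixed $\tau>0$, where $o(1)$ refers to $R\to\infty$ and is uniform in the protocol.

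For fixed $a,b>0$, the triangle inequality for $\Delta_{a+b}=\Delta_a+\Delta_b(\cdot+a)$ is then asymptotically an equality. By uniform convexity of $L^n$ \cite{Brezis}, the three functions $\Delta_{a+b}/(a+b)$, $\Delta_a/a$ and $\Delta_b(\cdot+a)/b$ differ by $o(\nu)$. With $g=\Delta_1$, the first two give $\rho(\tau)=o(\nu)$ for $\tau>0$. The last two, with $b=1$, give the same for $\tau=-a<0$.

Equation~\eqref{linear} and definiteness now yield $|\kappa_n^{(0)}|\ge c\nu^n/2$ for one sufficiently large $R$, independent of the protocol. Fix this $R$. Since $\kappa_n-\kappa_n^{(0)}=O(T^{-H}\nu^n)$, for small $h_0$ we get
\[
T^{n-1}|\kappa_n|\ge\frac c4\,T^{n-1}\nu^n=\frac c4\Big[\frac{\omega_0(h_0)}{h_0}\Big]^n .
\]
This diverges as $h_0\to0$, which proves (c).

\subsection{Case 4: power-law ramp}

\noindent\textbf{Result 4.} \emph{Assume (M) and (R), and let $\lambda(s)=z+s^\alpha e$ with $0<\alpha<1$. For $n\ge2$,}
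\begin{equation}
\kappa_n=\begin{cases}
T^{1-n}\big[\int_0^1ds\,\K_n(\lambda)[\dot\lambda]+o(1)\big],&\alpha>1-1/n,\\[2pt]
T^{1-n}\big[\alpha^n\K_n(z)[e]\,\ln T+O(1)\big],&\alpha=1-1/n,\\[2pt]
T^{-n\alpha}\big[\mathcal A_n(\alpha)+o(1)\big],&\alpha<1-1/n,
\end{cases}
\label{ramp}
\end{equation}
\emph{where $\mathcal A_n(\alpha)=\alpha^n\int_{(0,\infty)^n}d^n\tau\,G_n(\tau;z)[e]\prod_i\tau_i^{\alpha-1}$.}
\medskip

The first line is Result 3(a). In the other two, $\Omega_n=O(T^{-n\alpha}\ln T)$ and $H=\alpha$, so $\kappa_n-\kappa_n^{(0)}=o(T^{-n\alpha})$. Equation~\eqref{vertex} gives $\|w_u\|_p\le CT^{-\alpha}(2+|u|)^{\alpha-1}$. The integrand of $T^{n\alpha}\kappa_n^{(0)}$ is therefore bounded by $C(2+|t|)^{n(\alpha-1)}$.

For $\alpha<1-1/n$ this bound is integrable. At fixed $t$ the frozen value $\lambda_t$ tends to $z$, so Eq.~\eqref{smooth} and dominated convergence give the third line.

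For $\alpha=1-1/n$ and $1\le t\le T$, replace the ramp by its tangent at $t$, using
\[
|(t+\tau)_+^\alpha-t^\alpha-\alpha t^{\alpha-1}\tau|\le C\tau^2t^{\alpha-2}.
\]
The end of the ramp affects only $\tau>T-t$. The integrand of $T^{n\alpha}\kappa_n^{(0)}$ becomes
\[
t^{-1}\big\{\alpha^n\K_n(\lambda_t)[e]+O(t^{-1})+O((1+T-t)^{-2})\big\}.
\]
Since $\K_n(\lambda_t)=\K_n(z)+O((t/T)^\alpha)$, integration over $t$ gives the second line.

The marginal ramp has $\dot\lambda\in L^p$ for every $p<n$. Hence the exponent in Result 3(a) is optimal, for even and odd $n$, in every system with $\K_n(z)[e]\ne0$. For a given ramp, the normal scaling holds at all orders $2\le n<1/(1-\alpha)$. At higher orders the leading term in Eq.~\eqref{ramp} comes from the start of the ramp.

\section{Example: The Breathing Oscillator}

Take $m=0$, $\beta=1$, $f=0$ and $U_\lambda=\lambda\varphi^2/2$ with $\lambda>0$. This belongs to setting (i). Wick's theorem gives $G_2=e^{-2\lambda\diam\tau}/(2\lambda^2)$ and $G_3=e^{-2\lambda\diam\tau}/\lambda^3$. Hence $\mathcal B_2=1/(4\lambda^4)$ and $\mathcal B_3=3/(2\lambda^6)$.

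We first check Eq.~\eqref{first}. For $\lambda(s)=1/(1+s)$ we have $\dot\lambda=-\lambda^2$, so the endpoint terms should add up to $-1/4$ for $n=2$ and to $3/2$ for $n=3$. The exact generating function for this protocol is \cite{XQQ}
\[
\langle e^{qW}\rangle^{-2}=\frac{(q-k_-)2^{k_+}+(k_+-q)2^{k_-}}{k_+-k_-},\qquad k_\pm=-T-\tfrac12\pm\sqrt{(T+\tfrac12)^2+2qT}.
\]
Put $q=Ty$, $r=\sqrt{1+2y}$ and $\Phi(y)=\frac12(1-r)\ln2$. Uniformly for small complex $y$,
\begin{equation}
\ln\langle e^{qW}\rangle=T\Phi(y)+\tfrac12[\Phi'(y)-\Phi'(0)]-\tfrac12\ln\frac{(1+r)^2}{4r}+O(1/T).
\end{equation}
The first term generates the $c_{n,0}$. The second generates $c_{n+1,0}/2$, which is the bulk term of Eq.~\eqref{first} for every $n$. The third equals $-\frac14\frac{y^2}{2!}+\frac32\frac{y^3}{3!}+\cdots$, in agreement with the predicted endpoint terms.

For this model the converse needs no side condition. \emph{For every H\"older protocol, every even $n$ and every $0<\zeta\le n$,}
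\begin{equation}
\kappa_n=O(T^{1-\zeta})\quad\Longleftrightarrow\quad D_n(h)=O(h^\zeta).
\label{osc}
\end{equation}
To prove this, note that $\varphi_t$ is a centered Gaussian process with
\begin{equation}
\lambda_{\max}^{-1}e^{-\lambda_{\max}|t-t'|}\le\langle\varphi_t\varphi_{t'}\rangle\le\lambda_{\min}^{-1}e^{-\lambda_{\min}|t-t'|}.
\label{cov}
\end{equation}
The centered work lies in the second Wiener chaos. It can therefore be written as $\frac12\sum_ka_k(Z_k^2-1)$, with independent standard normal $Z_k$ that are jointly Gaussian with $\varphi$ \cite{Janson}. With $e_k(t)=\langle\varphi_tZ_k\rangle$,
\[
\kappa_n=\frac{(n-1)!}2\sum_ka_k^n,\qquad v(t)=\frac12\sum_ka_k\,e_k(t)^2 .
\]
Bessel's inequality gives $\sum_ke_k(t)^2\le C$. The covariance~\eqref{cov} is a bounded operator on $L^2(dt)$, which gives $\int e_k^2\,dt\le C$. For even $n$, Jensen's inequality then yields $\int|v|^ndt\le C\sum_ka_k^n\le C'\kappa_n$. Equation~\eqref{osc} follows from Eq.~\eqref{tauber} and Result 1.

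The exponents need not be piecewise linear in $n$. Let $\lambda-1$ be the distribution function of the binomial measure, which splits the mass of each dyadic interval in the ratio $b:(1-b)$, with $0<b<1$. By Wick's theorem and Eq.~\eqref{cov}, the driven $n$-point function is positive, is bounded below for $\diam\tau\le1$, and decays exponentially in $\diam\tau$. Since $d\lambda\ge0$, for all $n\ge2$ we have, up to constant factors,
\begin{equation}
\kappa_n\asymp\sum_{k\in\mathbb Z}(\lambda_{k+1}-\lambda_k)^n\asymp T^{\log_2[b^n+(1-b)^n]}.
\end{equation}
This is $T^{1-n}$ only for $b=1/2$, the linear ramp.

\section{Conclusion}

We have proved an all-order expansion of the work cumulants for slowly driven overdamped and underdamped Langevin systems, including nonequilibrium steady states and gapless traps that relax faster than every power. For smooth protocols it extends the scaling law of Ref.~\cite{XQQ} to a full asymptotic series, whose first correction under detailed balance is Eq.~\eqref{first}. The law itself requires only $\dot\lambda\in L^n$, and this exponent is optimal. Beyond the threshold, the protocol alone can produce logarithms, new powers and multifractal exponents, even in a gapped system.

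The results concern each fixed order, and we do not claim that the series converge. Power-law relaxation and critical points lie outside assumption (R). For general systems and even $n\ge4$, we have proved necessity of $\dot\lambda\in L^n$ only near the threshold. It remains open which systems, besides the breathing oscillator, allow that restriction to be dropped.

\appendix

\section{Verification of the Assumptions}
\label{appA}

The confinement condition in (i) is that of Ref.~\cite{PV}, the Lyapunov function in (ii) is of the type used in Ref.~\cite{MSH}, and the passage from drift to rates follows the idea of Ref.~\cite{JR}. We give the arguments because we need uniformity in $z$ and time-dependent driving. Let $L_z$ be the frozen generator and let $a\ge2$. Dynkin's formula is applied with the usual stopping and Fatou argument.

\emph{Moments in setting (i).} Let $\mathcal H=1+|\varphi|^2$. Then $L_z\mathcal H\to-\infty$ uniformly and $|\nabla\mathcal H|^2\le4\mathcal H$, so
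\begin{equation}
L_z\mathcal H^a\le C-\mathcal H^{a-1},\qquad L_z\mathcal H^{a-1}\le C.
\label{drift}
\end{equation}
For $u\le t$ put $\Psi=\mathcal H^{a+2}/(\mathcal H+t-u)^2$. It satisfies
\[
a\Psi/\mathcal H\le\partial_{\mathcal H}\Psi\le(a+2)\Psi/\mathcal H,\qquad|\partial_{\mathcal H}^2\Psi|\le C\Psi/\mathcal H^2,\qquad\partial_u\Psi\le2\Psi/\mathcal H .
\]
Hence $(\partial_u+L_z)\Psi$ is negative outside a fixed ball, and at most $C(1+t-u)^{-2}$ inside it. For any protocol this gives $\mathbb E[\mathcal H^a(X_t)\mid X_u=x]\le\mathcal H^a(x)+C$, which is (M).

\emph{Moments in setting (ii).} With $\mathbf p=\partial_t\varphi$, let
\[
\mathcal H_z=C+U_z+\tfrac12|\mathbf p|^2+\tfrac12\varphi\cdot\mathbf p+\tfrac14|\varphi|^2 .
\]
For large $C$ this is at least one and is comparable to $E+|\mathbf p|^2$. Moreover,
\[
L_z\mathcal H_z=-\tfrac12|\mathbf p|^2-\tfrac12\varphi\cdot\nabla U_z+f\cdot(\mathbf p+\varphi/2)+d/\beta\le C-c\mathcal H_z .
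\]
Since $|\nabla_{\mathbf p}\mathcal H_z|^2\le C\mathcal H_z$, we get $L_z\mathcal H_z^a\le C-c\mathcal H_z^a$. This gives Eq.~\eqref{drift} and the frozen case of (M).

For the driven case we use $|\mathcal H_{z'}^a-\mathcal H_z^a|\le C|z'-z|\mathcal H_z^a$. If $\lambda$ has bounded variation, $y(t)=\mathbb E\mathcal H_{\lambda_t}^a(X_t)$ obeys $dy\le(C-cy)\,dt+Cy\,|d\lambda_t|$. The total variation is independent of $T$, so Gronwall's inequality gives (M). If instead $|\nabla V_\mu|^2\le CE$, then $|(L_{z'}-L_z)\mathcal H_z^a|\le C|z'-z|\mathcal H_z^a$. We then use $\mathcal H_{\lambda_k}$ on each interval $[k,k+1]$. The mismatch of generators and the switching at integer times each cost a relative amount $O(T^{-H})$ per unit time. The decay rate $c$ absorbs both for large $T$.

\emph{Relaxation.} Fix $z$ and let $P=P_1^z$. We first show that $\|P(x,\cdot)-P(y,\cdot)\|_{\rm TV}\le1-p_0$ for $x,y$ in any given ball, with $p_0>0$ independent of $z$.

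Let $Q_x$ be the law at time one of the force-free process. It is Gaussian with a fixed nondegenerate covariance. Hence there is $c_0>0$ such that, for every set $A$, either $Q_x(A^c)\ge c_0$ or $Q_y(A)\ge c_0$. By Girsanov's theorem, the relative entropy of $Q_x$ with respect to $P(x,\cdot)$ is at most $\frac\beta4\mathbb E_{\rm free}\int_0^1|F_z|^2dt\le C$. The entropy inequality $Q_x(A)\ln[1/P(x,A)]\le C+\ln2$ then gives the claim, with $p_0=e^{-(C+\ln2)/c_0}$.

Next, Eq.~\eqref{drift} gives
\[
P\mathcal H^a\le\mathcal H^a+C-\int_0^1P^z_u\mathcal H^{a-1}du,\qquad P\mathcal H^{a-1}\le P^z_u\mathcal H^{a-1}+C\quad(0\le u\le1).
\]
Thus $\mathcal U=\mathcal H^a+\mathcal H^{a-1}$ obeys $P\mathcal U\le\mathcal U-c\,\mathcal U^{1-1/a}+C$.

Couple two copies maximally at each integer time, and set $Y_k=[\mathcal U(X_k)+\mathcal U(X'_k)+A]\mathbf 1_{X_k\ne X'_k}$. Choose the ball so that $c\,\mathcal U^{1-1/a}\ge4C$ outside it, and take $A=2C/p_0$. Conditionally on step $k$, the mean of $Y_{k+1}$ is then at most $Y_k-c'Y_k^{1-1/a}$. By Minkowski's inequality, $(Y_k^{1/a}+kc'/a)^a\mathbf 1_{Y_k>0}$ is a supermartingale. The copies therefore differ at time $k$ with probability at most $CY_0k^{-a}$.

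A stationary law with bounded moments exists by (M) and the Krylov-Bogoliubov argument. Averaging the second starting point over it gives (R), since $a$ is arbitrary.

\section{Loss of Memory and Clustering}
\label{appB}

\emph{Loss of memory.} Fix $\eta>0$ and let $L=T^{\min(\eta/2,H/3)}$. Starting from $x$ at time $u$, compare the driven dynamics on $[u,u+L]$ with the dynamics frozen at $\lambda_u$. By Girsanov's theorem, Pinsker's inequality and (M), their total variation distance is at most
\[
C(1+|x|)^aL^{1/2}(L/T)^H\le C(1+|x|)^a/L .
\]
Combine this with (R) for $r=1$, increasing $a$ if necessary. The driven kernels over time $L$, started from any two points in the ball of radius $L^{1/(2a)}$, then differ by at most $CL^{-1/2}$.

Start two copies of the driven process from laws with bounded moments, and couple them maximally over $N$ steps of length $L$. At each step, either copy lies outside the ball with probability $O(T^{-\infty})$, by (M). They fail to meet with probability at most $(CL^{-1/2})^N+O(T^{-\infty})$. Since $N$ is arbitrary and $NL\le T^\eta$ for large $T$, they meet within time $T^\eta$ except with probability $O(T^{-\infty})$.

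\emph{Clustering.} Let $\alpha(g)$ be the strong mixing coefficient across a time gap $g$. For a Markov process it is at most the mean total variation distance, after time $g$, between the kernels started from two independent copies of the state. Thus $\alpha$ decays faster than every power for the frozen process, by (R), and $\alpha(T^\eta)=O(T^{-\infty})$ for the driven process.

The remaining step is classical \cite{Saulis}. The $k$ unit windows split into an earlier and a later group, separated by a gap $g\ge\diam(\tau)/k-1$. In the formula for the cumulant in terms of moments, replace each moment by the product of the moments of its earlier and later factors. The result is zero, since it is the cumulant of two independent groups. Davydov's inequality \cite{Davydov} bounds each replacement:
\[
|\langle A;B\rangle|\le C\alpha(g)^{1-1/p-1/q}\|A\|_p\|B\|_q ,
\]
for $A$ before the gap, $B$ after it, and $1/p+1/q<1$. Using the exponent $2k/i$ for a product of $i$ factors, we obtain
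\[
|\langle Y_1;\dots;Y_k\rangle|\le C_k\,\alpha(g)^{1/2}\prod_i\|Y_i\|_{2k}.
\]
If $g\le0$, H\"older's inequality gives the same bound with $\alpha$ replaced by one. This proves Eq.~\eqref{cluster} and its driven counterpart.

\end{document}
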